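\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\Span{{\operatorname{Span}}}

\begin{document}

\title[Growth of simple algebras]{Growth of simple algebras, minimal subshifts and an isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the growth types of finitely generated simple algebras over an arbitrary field. Up to bi-Lipschitz equivalence, every non-decreasing submultiplicative function which is at least quadratic occurs. This proves the part of a conjecture of Alahmadi, Alsulami, Jain and Zelmanov which concerns primitive algebras.

If only the argument may be rescaled, then there is exactly one further constraint, namely $\sqrt{f(Cn)}\geq\sqrt{f(n)}+n$ for some $C$. It comes from a sharp isoperimetric inequality for primitive algebras, and it shows that the conjecture fails for this finer equivalence.

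Our construction also characterizes the complexity types of minimal, uniquely ergodic subshifts and the growth types of just-infinite primitive monomial algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an infinite-dimensional algebra, generated by a finite-dimensional subspace $V\ni 1$. Its growth function $\gamma_A(n)=\dim V^n$ is:
\begin{itemize}
\item Non-decreasing;
\item Submultiplicative, that is, $\gamma_A(n+m)\leq\gamma_A(n)\gamma_A(m)$;
\item Either linear or at least quadratic, by Bergman's gap theorem \cite{KL}.
\end{itemize}
Algebras of linear growth satisfy a polynomial identity \cite{SSW}, and finitely generated primitive PI algebras are finite-dimensional. Hence the growth of $A$ is at least quadratic if $A$ is primitive, and in particular if it is simple.

Two equivalence relations are in use for growth functions. Write $f\preceq g$ if $f(n)\leq Cg(Cn)$ for some $C$ and all $n$, and $f\sim g$ if $f\preceq g\preceq f$. This is the bi-Lipschitz equivalence of \cite{AAJZ2,GLMZ,KL}. Write $f\approx g$ if $f(n)\leq g(Cn)$ and $g(n)\leq f(Cn)$ for some $C$ and all $n$. This finer relation is the one used in \cite{Gsimple,Ggaps}. The growth types of arbitrary algebras are known. Bell and Zelmanov \cite{BZ} described them by a condition on discrete derivatives. Greenfeld showed that the three properties above suffice up to $\sim$ \cite[Theorem~1.2]{GLie}, though not up to $\approx$ \cite{Ggaps}.

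In \cite[Question~5.1]{Gprime}, Greenfeld asked for the growth types of finitely generated simple algebras. Alahmadi, Alsulami, Jain and Zelmanov \cite{AAJZ1} conjectured that, linear growth aside, arbitrary algebras, primitive algebras and nil algebras have the same growth types; see also \cite[Conjecture~1.5]{Ggaps}, where the conjecture is stated for $\approx$.

In \cite{Gsimple}, Greenfeld realized $f$ by a just-infinite primitive monomial algebra and by a simple algebra, provided that $nf(n)\leq f(\alpha n)$ for some $\alpha$ and that two regularity conditions hold. His proof modifies a construction of Smoktunowicz and Bartholdi \cite{SB} and then passes to Nekrashevych's algebra of a minimal subshift \cite{Nek}. Greenfeld, Moreira and Zelmanov realized all admissible functions as complexity functions of recurrent words, and, up to a linear error factor, of minimal subshifts \cite{GMZ1} and of minimal uniquely ergodic ones \cite{GMZ2}. The strongest results we know of are due to Greenfeld, Leemann, Moreira and Zelmanov \cite[Theorem~1.8, Corollary~1.9]{GLMZ}. For every unbounded, non-decreasing, submultiplicative $g$ they construct a minimal, uniquely ergodic (and cube-free) subshift of complexity $\sim ng(n)$, and a simple algebra of growth $\sim n^2g(n)$.

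In this paper we answer Greenfeld's question completely, for both equivalence relations. Let $f$ be non-decreasing and submultiplicative.
\begin{itemize}
\item There is a finitely generated infinite-dimensional simple algebra of growth $\sim f$ if and only if $f\succeq n^2$ (Corollary \ref{coarse}).
\item There is one of growth $\approx f$ if and only if $\sqrt{f(Cn)}\geq\sqrt{f(n)}+n$ for some $C$ and all $n$ (Theorem \ref{fine}).
\item If $f(n)\geq n+1$, then there is a minimal, uniquely ergodic subshift of complexity $\sim f$, and a just-infinite primitive monomial algebra of growth $\approx nf(n)$ (Theorem \ref{words} and Corollary \ref{monomial}).
\end{itemize}
The first two statements remain true with `primitive' in place of `simple'. Thus the primitive part of the above conjecture is true for $\sim$, and it is false for $\approx$ (Corollary \ref{counter}). A negative answer was previously known for graded algebras \cite[Theorem~1.7]{Ggaps}. We say nothing about nil algebras.

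Subshifts alone cannot give these results. The algebra of a subshift has growth $\sim np(n)$ with $p$ non-decreasing, whereas a growth function can be almost constant on long intervals. We therefore add to a subshift an operator which makes long jumps. It produces large matrix algebras from short words, after which the growth can pause. The necessity in the second statement comes from the inequality
$$\dim W\leq \dim (VW/W)\cdot\dim (WV/W),$$
which we prove for all finite-dimensional subspaces $W$ of an infinite-dimensional primitive algebra (Theorem \ref{iso}).

Several ingredients are borrowed. Bounding growth by keeping the occurrences of one letter far apart is the method of \cite{BZ}, also used in \cite{GLie}. Forcing minimality by planting every word in all much longer blocks goes back, in this context, to \cite{Gsimple}, and de Bruijn words are used in \cite{GLMZ}. Our simple algebras contain algebras of the type considered in \cite{Nek}, and generating an algebra by a shift and a sparse infinite matrix is in the spirit of the matrix wreath products of \cite{AAJZ2}. The proof of Theorem \ref{iso} uses submodularity of the boundary, as in the linear Kneser theory of \cite{BSZ}, and a filtration of Harder--Narasimhan type. For one-sided isoperimetry of algebras see \cite{DA}.

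Throughout, $k$ is an arbitrary field, algebras are associative and unital, and logarithms are to base $2$. Constants implied by $O(\cdot)$ do not depend on the lengths, scales or levels under discussion.

\section{Growth of monomial algebras and simple algebras}\label{construction}

We begin with a construction common to both kinds of algebras. Let $f:\mathbb{N}\rightarrow\mathbb{N}$ be non-decreasing and submultiplicative, with $f(n)\geq n+1$. Put $\eta(n)=\min_{i\leq n}\frac{\log f(i)}{i}$. Since $f(n)\leq f(i)^{2n/i}$ for $i\leq n$, we have
$$\eta(n)\leq\frac{\log f(n)}{n}\leq 2\eta(n).$$
If $\eta(n)$ does not tend to $0$ then $f\approx 2^n$, and this case will be covered by classical examples. So assume that $\eta(n)\rightarrow 0$.

\begin{lem}\label{spacing}
There is a non-decreasing unbounded integer function $s(n)$, defined for $n\geq n_0$, with $100\leq s(n)\leq n$ and the following properties.
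\begin{enumerate}
\item $s(n)\log f(n)\leq 40\,n\log s(n)$.
\item Let $Q(n)$ be the number of finite, possibly empty, sequences of integers $(a_i)$ with all $|a_i|>s(n)$ and $\sum|a_i|\leq n$. Then $Q(n)=1$ or $nQ(n)\leq\sqrt{f(n)}$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\lambda(s)=\frac{\log s}{s}$ decreases for $s\geq 3$. Let $s=s(n)$ be the largest integer $s\leq n$ with $\lambda(s)\geq\eta(n)/20$. Since $\eta$ is non-increasing and tends to $0$, this is defined for large $n$, is non-decreasing and tends to infinity. Property (1) follows from $\log f(n)\leq 2n\eta(n)$.

If $s=n$ then $Q(n)=1$. Otherwise $2^{n\lambda(s+1)}\leq f(n)^{1/20}$. Cut $[1,n]$ into $\lceil n/s\rceil$ intervals of length at most $s$. Each contains at most one of the partial sums of $(|a_i|)$, and these partial sums and the signs determine the sequence. Hence
$$Q(n)\leq(2s+1)^{\lceil n/s\rceil}\leq 2^{8n\lambda(s+1)}\leq f(n)^{8/20}.$$
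Also $n=2^{n\lambda(n)}\leq 2^{n\lambda(s+1)}\leq f(n)^{1/20}$.
\end{proof}

A \textit{pattern} is an interval of integers whose points are coloured $0$ or $1$, together with a set of arrows between its points. Loops are allowed. Finite patterns are considered up to translation and are multiplied by concatenation. A \textit{walk} is a sequence of steps, each of which stays in place, moves to an adjacent integer, or follows an arrow. A \textit{scale} is a power of two $n\geq n_0$.

We define patterns $B_l$ of lengths $P_l$, with $P_l\mid P_{l+1}$. Let $B_0$ and $B_1$ be single points without arrows, coloured $0$ and $1$ respectively. Suppose that $B_l$ and $B_{l+1}$ are defined. A scale $n$ has \textit{level} $l$ if
$$P_l^2\leq s(n)<P_{l+1}^2.$$
There are finitely many such scales. The \textit{core} $K_l$ is a string of copies of $B_l$ with additional arrows, which are said to have level $l$. It starts with one copy of $B_l$, with a loop at its first point. Then, for each scale $n$ of level $l$ in increasing order, it continues with a \textit{gap} $B_l^{\lceil 3n/P_l\rceil}$, whose length is between $3n$ and $4n$, followed by a \textit{block} of scale $n$.

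To describe this block, let $b$ be the least multiple of $P_l$ with $b\geq s(n)$, and put $h=4b$ and $q=b/P_l-1$. Then $h\leq 8s(n)$ and $q\geq\sqrt{s(n)}-1\geq s(n)^{1/4}$, so Lemma \ref{spacing}(1) gives
\begin{equation}\label{cost}
h\left(1+\frac{\log f(n)}{\log q}\right)=O(n).
\end{equation}
The block is a string of \textit{cells}, each a copy of $B_l^{h/P_l}$. Positions in a cell are numbered from $0$ to $h-1$, and those divisible by $P_l$ are called \textit{slots}. The arrows of level $l$ in the block have their endpoints at slots, and no slot belongs to two arrows. The number of cells and the arrows will be specified separately for each of the two theorems below.

Let $L_l$ be the length of $K_l$. Choose a large integer $a$ and put
$$B_{l+2}=B_{l+1}^a\,G_l\,B_{l+1}^a,\qquad G_l=B_l^{c}\,K_l\,B_l^{c'},$$
where $G_l$ has length $aP_{l+1}=P_{l+2}/3$ and $|c-c'|\leq 1$. We take $a$ so large that
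\begin{equation}\label{large}
P_{l+2}\geq 100P_{l+1},\qquad P_{l+2}\geq 2^{l+7}L_l,
\end{equation}
and that the two \textit{margins} $B_l^c$ and $B_l^{c'}$ have length at least $P_{l+2}/7$. Identify $B_{l+1}$ with the second factor of $B_{l+2}$. The union of these nested patterns is a pattern $\Pi$ on $\mathbb{Z}$.

For each $j\geq 1$ there is a tiling $D_j$ of $\mathbb{Z}$ by \textit{big} tiles, which are copies of $B_j$, and \textit{small} tiles, which are copies of $B_{j-1}$. It is obtained by expanding each $B_l$, $l>j$, by the recursion above. Thus in passing from $D_{j+1}$ to $D_j$, small tiles become big, and each big tile is cut into a run of big tiles, a run of small tiles and another run of big tiles.

\begin{lem}\label{tiles}
Let $j\geq 1$.
\begin{enumerate}
\item Apart from arrows of level $\geq j-1$, each tile of $D_j$ is an exact copy of $B_j$ or $B_{j-1}$. Arrows of level $j-1$ join first points of small tiles, and arrows of level $\geq j$ join first points of big tiles. No point belongs to two arrows.
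\item The maximal runs of small tiles are the copies of $G_{j-1}$. Every maximal run of tiles of one kind has length at least $P_{j+1}/3$. The first points of big tiles are congruent modulo $P_j$, and those of small tiles are congruent modulo $P_{j-1}$.
\item The colours in $[p-P_j,p+P_j]$ determine whether $p$ is the first point of a big tile, and whether it is the first point of a small tile.
\item In a concatenation of copies of $B_j$ and $B_{j-1}$, a walk with $m$ steps moves a distance of at most $2m+2P_j$. If it starts and ends at first points of these copies, the distance is at most $2m$.
\end{enumerate}
\end{lem}

\begin{proof}
By induction, the first point of $B_l$ belongs to no arrow of $B_l$. Now (1) and (2) follow from the recursion.

For (3), the case $j=1$ is clear. For $j\geq 2$, a point $p$ starts a big tile of $D_j$ if and only if a maximal run of small tiles of $D_{j-1}$ starts at $p+P_j/3$. It starts a small tile of $D_j$ if and only if it starts a big tile of $D_{j-1}$ and lies in no big tile of $D_j$. By induction, all this is determined by the colours within distance $\frac23P_j+2P_{j-1}\leq P_j$ of $p$.

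For (4), let $u_l$ be the proportion of points $p$ of $B_l$ for which some arrow of $B_l$ passes over the edge $\{p,p+1\}$. Then $u_0=u_1=0$ and $u_{l+2}\leq\max(u_l,u_{l+1})+2^{-l-7}$ by \eqref{large}, so $u_l\leq 1/2$. Each of the remaining edges must be crossed by a separate step. Hence crossing complete tiles takes at least half as many steps as their total length.
\end{proof}

We next describe what $\Pi$ looks like at a given large length $m$. Define $j\geq 1$ and $\rho$ by
$$P_j\leq 100m<P_{j+1},\qquad \rho=2m+2P_j.$$
Then $\rho\leq 202m$ and $25\rho\leq P_{j+1}$. Call the arrows of level $\leq j-2$ \textit{old}, and all others \textit{new}. A walk with at most $m$ steps which uses no new arrow stays within distance $\rho$ of its starting point.

A block of level $\geq j-1$ is \textit{past} if its scale is at most $\rho$, and \textit{future} otherwise. All blocks of level $>j$ are future. In each copy of a core of level $\geq j-1$, the \textit{cluster} is the interval from the first point of the core to the end of its last past block. If there is no past block, the cluster is just the first point. Every new arrow is either an arrow of a cluster or a \textit{future arrow}, that is, a new arrow of a future block.

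\begin{lem}\label{separation}
\begin{enumerate}
\item Let $p$ be a point of a cluster of level $l$, or an endpoint of a future arrow of level $l$. The tiles of $D_j$ meeting $[p-3\rho,p+3\rho]$ are all small if $l=j-1$, and all big if $l\geq j$. Every new arrow with an endpoint in this interval belongs to the same cluster, respectively block, as $p$.
\item Up to translation, the $3\rho$-neighbourhood of a cluster depends only on whether its level is $j-1$, $j$ or larger than $j$. In the last case the cluster is one point.
\item Up to translation, there are $O(\rho)$ possibilities for the tiles of $D_j$ meeting an interval $[p-\rho,p+\rho]$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $l\in\{j-1,j\}$. The margins of $G_l$ have length at least $P_{j+1}/7>3\rho$, and the only new arrows with an endpoint in $G_l$ are those of its core. Each future block is preceded by a gap of length greater than $3\rho$. Suppose now that $l>j$. Then $p$ is the first point of a copy of $B_l$ which follows another copy of $B_l$, and $B_l$ begins and ends with a power of $B_j$ of length $P_{j+1}/3>3\rho$. This proves (1) and (2).

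By Lemma \ref{tiles}(2), the kind of tile changes at most once in $[p-\rho,p+\rho]$. So there are at most $P_j+P_{j-1}+2(2\rho+1)$ possibilities in (3).
\end{proof}

\subsection{Monomial algebras}

The complexity function $p_w(n)$ of an infinite word $w$ counts its factors of length $n$. If $w$ is not eventually periodic, then $p_w$ is non-decreasing, submultiplicative and at least $n+1$. Up to $\sim$, minimality and unique ergodicity impose nothing further.

\begin{thm}\label{words}
Let $f$ be non-decreasing and submultiplicative, with $f(n)\geq n+1$. Then there is a uniformly recurrent word $w$, generating a uniquely ergodic subshift, such that $p_w\sim f$.
\end{thm}

\begin{proof}
If $f\approx 2^n$, take a minimal uniquely ergodic subshift of positive entropy \cite{HK}. Otherwise we use the construction above, with loops as the only arrows. The letter of $w$ at $p\in\mathbb{Z}$ records the colour of $p$ and whether $p$ carries a loop.

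Call the first scale \textit{active}, and call a later scale $n$ active if $f(n)\geq 2f(n')$, where $n'$ is the last active scale before $n$. Blocks of inactive scales are empty. For an active scale $n$ of level $l$, put $d=\lceil\log f(n)/\log q\rceil$ and $R=\lceil f(n)/h\rceil$. There are $q$ slots strictly between $b$ and $2b$, and $R+2\leq f(n)\leq q^d$. An initial segment of a de Bruijn word therefore gives a sequence of $R+d+1$ such slots whose factors of length $d$ are all distinct. The block has $R+d+1$ cells. The $i$-th cell has a loop at position $0$ and a loop at the $i$-th slot of this sequence. By \eqref{cost}, we have $(d+1)h=O(n)$, and the block has length $O(f(n))$.

\textit{Lower bound.} Consider the factors of length $(d+1)h$ starting at the first $Rh$ points of this block, and suppose that those starting at $p$ and $p'$ are equal. By Lemma \ref{tiles}(2),(3), applied to $D_l$, we have $p\equiv p'$ modulo $P_l$. So the loops of level $l$ occupy the same places in both factors. The distances between consecutive loops of level $l$ are alternately smaller and larger than $2b$, hence $p\equiv p'$ modulo $h$. Both factors contain $d$ complete cells, and therefore $p=p'$. Thus $p_w(Cn)\geq f(n)$ for all active $n$, with $C$ independent of $n$. Every scale $n$ has an active $n'\leq n$ with $f(n)<2f(n')$, so $f\preceq p_w$.

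\textit{Upper bound.} We count factors of length $m$ using Lemma \ref{separation}. There are $O(\rho)$ factors containing no new loop. Since $f$ at least doubles from each active scale to the next, clusters have length $O(f(\rho))$. Hence there are $O(f(\rho))$ factors meeting a cluster. A factor containing a future loop is determined by the kind of the surrounding tiles, the position of its first future loop, and the distances between consecutive future loops. These distances exceed $s(\rho)$, so there are at most $2\rho Q(\rho)\leq 2f(\rho)$ such factors. Altogether $p_w(m)=O(f(202m))$.

\textit{Dynamics.} Every factor $u$ of $w$ occurs in some $B_l$, away from its first point. It then occurs in every big tile of $D_l$, so $w$ is uniformly recurrent. Let $\varphi_l$ be the number of occurrences of $u$ in $B_l$, divided by $P_l$. The recursion gives
$$\varphi_{l+2}=\tfrac23\varphi_{l+1}+\tfrac13\varphi_l+O(|u|/P_l).$$
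Hence the differences $\varphi_{l+1}-\varphi_l$ are summable, and $\varphi_l$ converges. By Lemma \ref{tiles}(1), the frequency of $u$ in any factor of length $N$ is within $O(|u|/P_{l-1}+P_l/N)$ of a convex combination of $\varphi_l$ and $\varphi_{l-1}$. So all factors have uniform frequencies, which is unique ergodicity.
\end{proof}

\begin{cor}\label{monomial}
Up to $\approx$, the growth functions of finitely generated just-infinite primitive monomial algebras are exactly the functions $nf(n)$, with $f$ as in Theorem \ref{words}.
\end{cor}

\begin{proof}
In a prime monomial algebra every non-zero monomial extends to the right. So the number $f(n)$ of non-zero monomials of length $n$ is non-decreasing and submultiplicative, and the growth is $\approx nf(n)$. In the primitive case the growth is not linear, so $f(n)\geq n+1$ by Bergman's theorem.

Conversely, take $w$ from Theorem \ref{words} and let $A_w$ be the monomial algebra spanned by its factors. Its growth is $\approx np_w(n)\approx nf(n)$, because multiplicative constants can be absorbed into the factor $n$. As $w$ is uniformly recurrent, $A_w$ is just-infinite \cite[Theorem~3.2]{BBL}. Let $\sigma$ be the sum of the letters. It is homogeneous and not nilpotent, so $1-\sigma$ has no right inverse. Hence there is a simple right module with a non-zero vector fixed by $\sigma$. If this module were not faithful, $A_w$ would act on it through a finite-dimensional quotient. Every non-empty monomial is nilpotent, since $w$ is uniformly recurrent and not periodic. By Levitzki's theorem on semigroups of nilpotent matrices, $\sigma$ would act nilpotently, a contradiction.
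\end{proof}

\subsection{Simple algebras}

For simple algebras we control the square root of the growth function up to a linear additive error. This precision is needed in Section \ref{isoperimetry}.

\begin{thm}\label{simple}
Let $f$ be non-decreasing and submultiplicative, with $f(n)\geq(n+1)^2$. Then there are a finitely generated infinite-dimensional simple $k$-algebra $A$ and a constant $C$ such that, for all $n$,
$$\sqrt{\gamma_A(n)}\leq\sqrt{f(Cn)}+Cn\qquad\text{and}\qquad\sqrt{f(n)}\leq\sqrt{\gamma_A(Cn)}+Cn.$$
\end{thm}

If $f\approx 2^n$, we take the Leavitt algebra $L_k(1,2)$, which is simple \cite{Leavitt} and contains a free algebra of rank two. Otherwise we use the pattern $\Pi$, with the following blocks.

Let $F_l$ be the value of $f$ at the largest scale of level less than $l$, with $F_l=0$ if there is none. For a scale $n$ of level $l$, let $K(n)$ be the initial part of $K_l$ which ends with the block of scale $n$, and let $L(n)$ be its length. Give this block the least number $M\geq 1$ of cells for which $L(n)^2\geq f(n)-F_l$. A gap has length at most $4n$ and a cell has length at most $8n$, so by induction on $n$ within the level,
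\begin{equation}\label{length}
\sqrt{f(n)-F_l}\leq L(n)\leq\sqrt{f(n)-F_l}+24n.
\end{equation}
In particular $F_{l+1}-F_l\leq L_l^2$, and therefore $F_l\leq P_{l+1}^2$ by \eqref{large}.

Number the cells $0,\dots,M-1$ and make them the vertices of a tree in which the parent of $i\geq 1$ is $\lfloor(i-1)/q\rfloor$. Each cell has at most $q+1$ neighbours. It also has $q+1$ \textit{target} slots in $[0,b)$ and $q+1$ \textit{source} slots in $[2b,3b)$. For each ordered pair of neighbouring cells, draw an arrow from a source slot of the first to a target slot of the second, using no slot twice. Note that every source slot of the block is at distance greater than $s(n)$ from every target slot.

Since $M\leq f(n)$, the tree has depth at most $1+\log f(n)/\log q$. By \eqref{cost}, one can walk from any point of the block to any other in $O(n)$ steps. Summing over the smaller scales, we get a constant $C_0$ such that
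\begin{equation}\label{diameter}
\text{one can walk from any point of $K(n)$ to any other in at most $C_0n$ steps.}
\end{equation}

Consider the vector space with basis $\{\delta_p\}_{p\in\mathbb{Z}}$. Let $t$ be the shift $\delta_p\mapsto\delta_{p+1}$, and let $x$ be the projection onto the points of colour $1$. Let $y\delta_p=\delta_{p'}$ if there is an arrow from $p$ to $p'$, and $y\delta_p=0$ if no arrow starts at $p$. Define $A$ to be the algebra generated by
$$V=\Span\{1,t,t^{-1},x,y\}.$$
A word of length $m$ in the generators acts as a partial injection of $\mathbb{Z}$, moving each point along a walk with $m$ steps.

For $l\geq 1$, let $e_l$ be the projection onto the first points of the big tiles of $D_l$. By Lemma \ref{tiles}(3), it is a sum of products $\prod_{|i|\leq P_l}t^{-i}x_it^i$ with $x_i\in\{x,1-x\}$. After cancelling powers of $t$ we see that $e_l\in V^{6P_l+1}$.

We prove three supporting lemmas, which together give the theorem.

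\begin{lem}\label{is simple}
The algebra $A$ is simple.
\end{lem}

\begin{proof}
Let $0\neq g\in A$, and suppose that $\delta_{p'}$ has coefficient $\alpha\neq 0$ in $g\delta_p$. Write $g$ as a linear combination of words. Applied to $\delta_p$, these words visit finitely many points. For large $l$, these points lie in one big tile of $D_l$ and differ from its first point $c$. All big tiles carry the same pattern away from their first points, so
$$e_l\,t^{c-p'}g\,t^{p-c}\,e_l=\alpha e_l.$$
Hence the ideal generated by $g$ contains $e_l$. Big tiles occur with bounded gaps, so $\prod_{i=0}^{N}(1-t^ie_lt^{-i})=0$ for large $N$, and the ideal contains $1$.
\end{proof}

\begin{lem}\label{upper}
For large $m$ we have $\sqrt{\gamma_A(m)}\leq\sqrt{f(202m)}+O(m)$.
\end{lem}

\begin{proof}
We divide the points $p\in\mathbb{Z}$ into three sets, and bound the dimension of the restriction of $V^m$ to the span of the corresponding vectors $\delta_p$. The sum of these dimensions bounds $\dim V^m$.

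\textit{Points at distance greater than $\rho$ from all clusters and all endpoints of future arrows.} A walk with at most $m$ steps from such a point $p$ stays in $[p-\rho,p+\rho]$ and meets no new arrow. By Lemma \ref{separation}(3), an element of $V^m$ is determined on all these points by its values on $O(\rho)$ of them. Each value lies in a space of dimension $2\rho+1$. The contribution is $O(\rho^2)$.

\textit{Points within $\rho$ of a cluster $J$.} By Lemma \ref{separation}(1), a walk with at most $m$ steps from such a point uses no new arrows except those of $J$, and it stays within $2\rho$ of $J$. By Lemma \ref{separation}(2), only three clusters need be considered, and each contributes at most $(|J|+4\rho)^2$. For $l\in\{j-1,j\}$, put $\lambda_l=\sqrt{f(n)-F_l}$, where $n$ is the largest scale $\leq\rho$ of level $l$, and put $\lambda_l=0$ if there is none. By \eqref{length}, the cluster of level $l$ has length at most $\lambda_l+24\rho$. By the definition of $F_j$ we have $\lambda_{j-1}^2+\lambda_j^2\leq f(\rho)$. The contribution is therefore at most $f(\rho)+O(\rho\sqrt{f(\rho)})$.

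\textit{Points within $\rho$ of an endpoint of a future arrow.} We treat the arrows of level $\geq j$, with $B=B_j$ and $P=P_j$. Those of level $j-1$ are treated in the same way, with $B=B_{j-1}$ and $P=P_{j-1}$. Let $z$ be the operator defined by the future arrows in question. By Lemma \ref{tiles}(2), the tiles of type $B$ are aligned with a single periodic pattern $\cdots BBB\cdots$. Let $x_0,y_0$ be the operators of this periodic pattern, and let $e$ be the projection onto the first points of its copies of $B$. Then $z=eze$.

By Lemma \ref{separation}(1), a word of length at most $m$ acts on our points as the same word in $t^{\pm1}$, $x_0$ and $y_0+z$. Expanding, it is a sum of products
$$u_0zu_1z\cdots zu_r,$$
where the $u_i$ are words in $t^{\pm1},x_0,y_0$ of total length at most $m$. Each $u_i$ commutes with $t^P$, so on each residue class modulo $P$ it is either zero or a translation. By Lemma \ref{tiles}(4), the products with $r=0$ span a space of dimension at most $P(2\rho+1)$, and moreover:
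\begin{itemize}
\item $u_0e$ is zero or $t^{a_0}e$, with $|a_0|\leq\rho$;
\item $eu_ie$ is zero or $t^{a_i}e$, with $|a_i|\leq 2|u_i|$;
\item $eu_r$ is a sum of operators $et^{a_r}$, with $|a_r|\leq\rho$.
\end{itemize}
So the products with $r\geq 1$ lie in the span of the operators
$$t^{a_0}zt^{a_1}z\cdots zt^{a_r},\qquad |a_0|,|a_r|\leq\rho,\qquad\sum_{0<i<r}|a_i|\leq\rho.$$
If $zt^az\neq 0$, then $a$ is the difference between a source and a target of future arrows. If these lie in one block, of scale $n>\rho$, then $|a|>s(n)\geq s(\rho)$. Otherwise $|a|>3\rho$ by Lemma \ref{separation}(1). Hence at most $(2\rho+1)^2Q(\rho)$ of the displayed operators are non-zero. By Lemma \ref{spacing}(2) and $f(\rho)\geq\rho^2$, the contribution is $O(\rho\sqrt{f(\rho)})$.

In total $\gamma_A(m)\leq f(\rho)+O(\rho\sqrt{f(\rho)})$, and $\rho\leq 202m$.
\end{proof}

\begin{lem}\label{lower}
There is a constant $C$ such that $\gamma_A(Cn)\geq f(n)-Cn^2$ for all large scales $n$.
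\end{lem}

\begin{proof}
Let $l\geq 2$ be the level of $n$. No point belongs to two arrows, so $E_l=y^2e_l$ is the projection onto the loops of level $\geq l$. It lies in $V^{O(n)}$.

Fix a copy of $G_l$, the segment $K(n)$ in it, and the first point $o$ of this segment. Then $o$ carries the only loop of level $\geq l$ in $G_l$. By the proof of Lemma \ref{tiles}(4), a walk from the core needs at least $P_{l+2}/14$ steps to cross a margin and leave $G_l$.

For $p,p'\in K(n)$, let $v_p$ and $u_{p'}$ be shortest words taking $p$ to $o$ and $o$ to $p'$, respectively. Their lengths are at most $C_0n$ by \eqref{diameter}. They are also at most $L_l<P_{l+2}/14$, as one may use powers of $t$. Hence $v_p$ takes no point of $K(n)$ out of $G_l$. Since $v_p$ is injective, the element
$$u_{p'}E_lv_p\in V^{O(n)}$$
sends $\delta_p$ to $\delta_{p'}$ and kills $\delta_{p''}$ for all other $p''\in K(n)$. This gives $L(n)^2\geq f(n)-F_l$ linearly independent elements. If $C_0n\geq P_{l+1}/14$, then $F_l\leq P_{l+1}^2=O(n^2)$ and we are done.

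Suppose that $C_0n<P_{l+1}/14$. All scales of level $l-1$ are smaller than $n$. So the same argument gives $L_{l-1}^2$ elements of $V^{O(n)}$ which act as the matrix units on a copy of $K_{l-1}$. The elements $u_{p'}E_lv_p$ kill this copy, because $v_p$ is too short to take its points out of $G_{l-1}$, which has no loop of level $\geq l$. The two families together are therefore linearly independent. Their total size is at least
$$(f(n)-F_l)+(F_l-F_{l-1})\geq f(n)-P_l^2\geq f(n)-n.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
The algebra $A$ is infinite-dimensional because it contains $k[t]$, and it is simple by Lemma \ref{is simple}. The first inequality follows from Lemma \ref{upper}. The second follows from Lemma \ref{lower}, applied to the least scale which is at least $n$. Finitely many small values of $n$ are covered by enlarging $C$.
\end{proof}

\begin{cor}\label{coarse}
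Over any field, the following classes of functions coincide up to $\sim$:
\begin{enumerate}
\item Growth functions of finitely generated infinite-dimensional simple algebras;
\item Growth functions of finitely generated infinite-dimensional primitive algebras;
\item Growth functions of finitely generated algebras of super-linear growth;
\item Non-decreasing submultiplicative functions $f\succeq n^2$.
\end{enumerate}
\end{cor}

\begin{proof}
Each class is contained in the next, as recalled in the introduction. Let $f$ be as in (4). Replacing $f(n)$ by $Cf(Cn)$, we may assume that $f(n)\geq(n+1)^2$. Take $A$ from Theorem \ref{simple}. Both $f$ and $\gamma_A$ are $\succeq n^2$, so the two inequalities give $\gamma_A\sim f$.
\end{proof}

\section{Isoperimetry and growth of primitive algebras}\label{isoperimetry}

In the algebras just constructed, a matrix algebra of dimension $N^2$ has a boundary of dimension about $N$, so the growth never pauses completely. We now show that this is unavoidable.

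\subsection{An isoperimetric inequality}

The following may be viewed as an analogue of the planar Loomis--Whitney inequality, with left and right multiplication as the two directions.

\begin{thm}\label{iso}
Let $A$ be an infinite-dimensional (left or right) primitive algebra, generated by a finite-dimensional subspace $V\ni 1$. Then every finite-dimensional subspace $W\subseteq A$ satisfies
$$\dim W\leq\dim(VW/W)\cdot\dim(WV/W).$$
In particular, $\gamma_A(n+1)-\gamma_A(n)\geq\sqrt{\gamma_A(n)}$ for all $n$.
\end{thm}

The inequality is sharp. In the primitive algebra $k\left<x,y\right>/(yx-1)$ with $V=\Span\{1,x,y\}$, equality holds for the span of the matrix units $x^i(1-xy)y^j$, $0\leq i,j<N$.

The statement is left-right symmetric, so we assume that $A$ is right primitive. Until the end of the proof, $U,W,X,Y$ denote finite-dimensional subspaces of right $A$-modules. Put
$$\partial U=\dim UV-\dim U,\qquad\mu(U)=\min\{\partial X:\ X\supseteq U\}.$$
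Then $\mu$ is monotone, and $\partial U=0$ only if $U$ is a submodule. Non-zero right ideals of $A$ are faithful modules, hence infinite-dimensional. So $\mu(U)\geq 1$ for $0\neq U\subseteq A$. Writing $XV=X\oplus Y$ gives $XV^2=XV+YV$, so
\begin{equation}\label{expand}
\partial(XV)\leq\dim V\cdot\partial X.
\end{equation}

\begin{lem}\label{submodular}
Let $\varphi:M\rightarrow N$ be a homomorphism of right modules, $U\subseteq M$ and $Y\subseteq N$. Then
$$\dim(Y+\varphi U)+\dim(U\cap\varphi^{-1}Y)=\dim Y+\dim U,$$
$$\partial(Y+\varphi U)+\partial(U\cap\varphi^{-1}Y)\leq\partial Y+\partial U,$$
and the inequality also holds with $\mu$ in place of $\partial$.
\end{lem}

\begin{proof}
The map $U\rightarrow(Y+\varphi U)/Y$ is onto, with kernel $U\cap\varphi^{-1}Y$. This gives the equality. Apply it also to $UV$ and $YV$, and note that
$$(Y+\varphi U)V=YV+\varphi(UV),\qquad(U\cap\varphi^{-1}Y)V\subseteq UV\cap\varphi^{-1}(YV).$$
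Subtracting gives the inequality for $\partial$. For $\mu$, apply this inequality to subspaces containing $U$ and $Y$ at which the minima are attained.
\end{proof}

We shall mostly take $\varphi$ to be left multiplication by an element $w\in A$, and then we write $w^{-1}Y$ for the preimage of $Y$.

\begin{lem}\label{increase}
If $0\neq U\subseteq A$, then $\mu(VU)>\mu(U)$.
\end{lem}

\begin{proof}
Suppose that $\mu(VU)=\mu(U)=r$, and choose $X\supseteq VU$ with $\partial X=r$. We claim that
\begin{equation}\label{tight}
\partial(V^mX)\leq r\quad\text{for all } m.
\end{equation}
Build $V^mX$ from $X$ by adding the subspaces $wX$ one at a time, where $w$ runs over the words in a basis of $V$ in order of increasing length. When $w=w'v$ is reached, the current sum $Y$ contains $w'X\supseteq wU$. Thus $X\cap w^{-1}Y\supseteq U$, so $\partial(X\cap w^{-1}Y)\geq r$. Lemma \ref{submodular} gives $\partial(Y+wX)\leq\partial Y$, proving the claim.

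Let $S$ be a faithful simple right module, and let $\Delta$ be its endomorphism ring. Note that $S$ is infinite-dimensional over $k$, so each of its non-zero finite-dimensional subspaces has $\partial\geq 1$. Suppose that $S$ contains $r+1$ elements which are independent over $\Delta$. By the density theorem, they define a surjective homomorphism $\varphi:A\rightarrow S^{r+1}$. Since $SU\neq 0$, the image $\varphi(AU)=S^{r+1}U$ meets each of the $r+1$ summands non-trivially. So does $\varphi(V^mX)$, for large $m$. Applying Lemma \ref{submodular} with $Y=0$ to $\varphi$, and then successively to the coordinate projections, we get
$$\partial(V^mX)\geq\partial\varphi(V^mX)\geq r+1.$$
This contradicts \eqref{tight}. Hence $S$ is finite-dimensional over $\Delta$, and $A$ is simple.

It follows that $1\in AUV^\ell$ for some $\ell$, and so $A=AUV^\ell$. Every finite-dimensional subspace of $A$ therefore lies in some $V^mXV^\ell$. By \eqref{expand} and \eqref{tight}, the function $\mu$ is bounded on the subspaces of $A$. Replace $U$ by a subspace containing $1$ on which $\mu$ is maximal. Again $\mu(VU)=\mu(U)$, so \eqref{tight} holds for a new $r$ and a new $X$, now with $1\in X$. Choose $\ell$ with $VX\subseteq V^\ell$. Then
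$$V^{m+1}X=V^m(VX)\subseteq V^mV^\ell\subseteq(V^mX)V^\ell.$$
By \eqref{expand} and \eqref{tight}, the difference $\dim V^{m+1}X-\dim V^mX$ is bounded independently of $m$. As $V^m\subseteq V^mX$, the growth of $A$ is linear. This is impossible for an infinite-dimensional primitive algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
Let $W\neq 0$. For real $\lambda\geq 0$, put $H_\lambda(U)=\dim U-\lambda\mu(U)$. Let $U_\lambda\subseteq W$ and $Y_\lambda\subseteq VW$ maximize $H_\lambda$ among the subspaces of $W$ and of $VW$, respectively, with $Y_\lambda$ of the largest possible dimension.

The function $\lambda\mapsto H_\lambda(U_\lambda)$ is the maximum of finitely many affine functions. It equals $\dim W$ at $\lambda=0$ and vanishes for large $\lambda$. Its derivative is $-\mu(U_\lambda)$ at all but finitely many points. The same holds for $VW$, so
$$\dim W=\int_0^\infty\mu(U_\lambda)\,d\lambda,\qquad\dim VW=\int_0^\infty\mu(Y_\lambda)\,d\lambda.$$
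For $v\in V$, Lemma \ref{submodular} gives
$$H_\lambda(Y_\lambda+vU_\lambda)+H_\lambda(U_\lambda\cap v^{-1}Y_\lambda)\geq H_\lambda(Y_\lambda)+H_\lambda(U_\lambda).$$
The second term on the left is at most $H_\lambda(U_\lambda)$. So $Y_\lambda+vU_\lambda$ is also a maximizer in $VW$, and it equals $Y_\lambda$ by the choice of $Y_\lambda$. Thus $VU_\lambda\subseteq Y_\lambda$, and in particular $\mu(Y_\lambda)\geq\mu(U_\lambda)$.

If $\lambda<\dim W/\partial W$, then $H_\lambda(W)>0$ and so $U_\lambda\neq 0$. In this range Lemma \ref{increase} gives $\mu(Y_\lambda)\geq\mu(U_\lambda)+1$. Integrating,
$$\dim VW-\dim W\geq\frac{\dim W}{\partial W},$$
as required. The last assertion of the theorem is the case $W=V^n$.
\end{proof}

\subsection{Growth up to rescaling of the argument}

We can now describe the growth of simple algebras up to the finer equivalence.

\begin{thm}\label{fine}
Let $f:\mathbb{N}\rightarrow\mathbb{N}$ be non-decreasing and submultiplicative, and let $k$ be any field. The following are equivalent:
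\begin{enumerate}
\item $f\approx\gamma_A$ for some finitely generated infinite-dimensional simple $k$-algebra $A$;
\item $f\approx\gamma_A$ for some finitely generated infinite-dimensional primitive $k$-algebra $A$;
\item There is a constant $C\in\mathbb{N}$ such that $\sqrt{f(Cn)}\geq\sqrt{f(n)}+n$ for all $n$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). For $A$ as in (2), Theorem \ref{iso} gives $\sqrt{\gamma_A(n+1)}\geq\sqrt{\gamma_A(n)}+\frac13$, and hence
\begin{equation}\label{root}
\sqrt{\gamma_A(4n)}\geq\sqrt{\gamma_A(n)}+n.
\end{equation}
If $f(n)\leq\gamma_A(Dn)$ and $\gamma_A(n)\leq f(Dn)$ for all $n$, then
$$\sqrt{f(4D^2n)}\geq\sqrt{\gamma_A(4Dn)}\geq\sqrt{\gamma_A(Dn)}+n\geq\sqrt{f(n)}+n.$$
So (2) implies (3).

Assume (3). Replacing $f(n)$ by $f(Cn)$ preserves (3), submultiplicativity and the $\approx$-class, so we may assume that $f(n)\geq(n+1)^2$. Let $A$ be the algebra of Theorem \ref{simple}, and let $D$ be the constant given there. By (3) and \eqref{root},
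$$\sqrt{\gamma_A(n)}\leq\sqrt{f(Dn)}+Dn\leq\sqrt{f(CDn)},$$
$$\sqrt{f(n)}\leq\sqrt{\gamma_A(Dn)}+Dn\leq\sqrt{\gamma_A(4Dn)}.$$
Thus $f\approx\gamma_A$.
\end{proof}

\begin{cor}\label{counter}
There is a two-generated monomial algebra $R$ of super-linear growth such that $\gamma_R\not\approx\gamma_A$ for every finitely generated primitive algebra $A$.
\end{cor}

\begin{proof}
Let the non-zero monomials of $R$ be the words in $x,y$ with at most one occurrence of $y$, together with the words
$$x^ayx^byx^c,\qquad 0\leq a,c\leq N\leq b\leq 2N,\qquad N\in\{2^{2^i}:\ i\geq 1\}.$$
This set is closed under taking factors, and $\gamma_R\succeq n^2$. Fix $C$, take a large $N=2^{2^i}$ and put $n=4N+2$. Then $\gamma_R(n)\geq N^3$. No non-zero monomial with two occurrences of $y$ has length in $(n,Cn]$, so $\gamma_R(Cn)-\gamma_R(n)\leq(Cn+1)^2$. Condition (3) of Theorem \ref{fine} would require this difference to be at least $2n\sqrt{\gamma_R(n)}\geq N^{5/2}$, which fails for large $N$.
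\end{proof}

By Corollary \ref{coarse}, the same function $\gamma_R$ is nevertheless $\sim$-equivalent to the growth of a simple algebra.

\begin{thebibliography}{99}

\bibitem{AAJZ1}
A.~Alahmadi, H.~Alsulami, S.~K.~Jain, E.~Zelmanov, \textit{On matrix wreath products of algebras}, Electronic Research Announcements in Mathematical Sciences 24 (2017), 78--86.

\bibitem{AAJZ2}
A.~Alahmadi, H.~Alsulami, S.~K.~Jain, E.~Zelmanov, \textit{Matrix wreath products of algebras and embedding theorems}, Transactions of the American Mathematical Society 372 (2019), arXiv:1703.08734.

\bibitem{BSZ}
C.~Bachoc, O.~Serra, G.~Z\'emor, \textit{Revisiting Kneser's theorem for field extensions}, Combinatorica 38 (2018), 759--777.

\bibitem{BZ}
J.~Bell, E.~Zelmanov, \textit{On the growth of algebras, semigroups, and hereditary languages}, Inventiones Mathematicae 224 (2021), 683--697.

\bibitem{BBL}
A.~Ya.~Belov, V.~V.~Borisenko, V.~N.~Latyshev, \textit{Monomial algebras}, Journal of Mathematical Sciences 87 (1997), 3463--3575.

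\bibitem{DA}
M.~D'Adderio, \textit{On isoperimetric profiles of algebras}, Journal of Algebra 322 (2009), 177--209.

\bibitem{Gprime}
B.~Greenfeld, \textit{Prime and primitive algebras with prescribed growth types}, Israel Journal of Mathematics 220 (2017), arXiv:1604.07477.

\bibitem{Gsimple}
B.~Greenfeld, \textit{Growth of monomial algebras, simple rings and free subalgebras}, Journal of Algebra 489 (2017), arXiv:1706.09845.

\bibitem{Ggaps}
B.~Greenfeld, \textit{Gaps and approximations in the space of growth functions}, arXiv:2211.00949.

\bibitem{GLie}
B.~Greenfeld, \textit{On the growth of Lie algebras and Jordan algebras}, arXiv:2609.12852.

\bibitem{GLMZ}
B.~Greenfeld, P.-H.~Leemann, C.~G.~Moreira, E.~Zelmanov, \textit{Polynomial complexity, random graphs, and strict ergodicity}, arXiv:2611.08973.

\bibitem{GMZ1}
B.~Greenfeld, C.~G.~Moreira, E.~Zelmanov, \textit{On the complexity of subshifts and infinite words}, arXiv:2408.03403.

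\bibitem{GMZ2}
B.~Greenfeld, C.~G.~Moreira, E.~Zelmanov, \textit{Complexity and recurrence in infinite words and related structures}, arXiv:2508.16840.

\bibitem{HK}
F.~Hahn, Y.~Katznelson, \textit{On the entropy of uniquely ergodic transformations}, Transactions of the American Mathematical Society 126 (1967), 335--360.

\bibitem{KL}
G.~R.~Krause, T.~H.~Lenagan, \textit{Growth of algebras and Gelfand--Kirillov dimension}, revised edition, Graduate Studies in Mathematics 22, American Mathematical Society (2000).

\bibitem{Leavitt}
W.~G.~Leavitt, \textit{The module type of homomorphic images}, Duke Mathematical Journal 32 (1965), 305--311.

\bibitem{Nek}
V.~Nekrashevych, \textit{Growth of \'etale groupoids and simple algebras}, International Journal of Algebra and Computation 26 (2016), 375--397.

\bibitem{SSW}
L.~W.~Small, J.~T.~Stafford, R.~B.~Warfield, \textit{Affine algebras of Gelfand--Kirillov dimension one are PI}, Mathematical Proceedings of the Cambridge Philosophical Society 97 (1985), 407--414.

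\bibitem{SB}
A.~Smoktunowicz, L.~Bartholdi, \textit{Images of Golod--Shafarevich algebras with small growth}, Quarterly Journal of Mathematics 65 (2014), 421--438.

\end{thebibliography}

\end{document}
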